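\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\la{\langle}
\def\ra{\rangle}
\def\I{\mathcal I}
\def\O{\mathcal O}
\def\Z{\mathcal Z}
\def\su{\mathsf u}
\def\sx{\mathsf x}
\def\sy{\mathsf y}
\def\sL{\mathsf L}
\def\sR{\mathsf R}
\def\sM{\mathsf M}
\newcommand{\qb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\quad}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Difference system for Selberg correlation integrals with any number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider Selberg correlation integrals in $n$ variables with $m+1$ marked points. For every $m$ we give in closed form the Gauss decomposition of the matrix, of order $\binom{n+m-1}{n}$, that raises one exponent by one. The triangular factors have products of Hahn polynomials as entries. We do the same for the Jackson integral of symmetric Selberg type. For $m=2$ these results are theorems of Forrester and Ito, and of Ito. As an application we prove the conjecture of Awata, Hasegawa, Kanno, Ohkawa, Shakirov, Shiraishi and Yamada that the affine Laumon partition function solves the non-stationary $\widehat{\mathfrak{gl}}_N$ difference equation for all $N$.
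\end{abstract}

\section{Introduction}
The eigenvalue density of the Jacobi $\beta$-ensemble is proportional to the Selberg integrand
\begin{equation}\label{sel}
\prod_{i=1}^n z_i^{a-1}(1-z_i)^{b-1}\prod_{1\le j<k\le n}|z_j-z_k|^{2\tau},\qquad z\in[0,1]^n .
\end{equation}
A Selberg correlation integral is the average against (\ref{sel}) of a product of powers of the characteristic polynomial $\prod_i(x-z_i)$, taken at several points $x$. Forrester and Ito \cite{FI10} treated one such point, so that with $0$ and $1$ there are three marked points. They found a difference system of order $n+1$ for the shift of an exponent, together with the Gauss decomposition of its matrix. Ito \cite{It20,It23} obtained the $q$-analogue, again for three points.

For more points the classical integrals are known to satisfy the dynamical difference equations of Tarasov and Varchenko \cite{TV00,MV02}. There the coefficient is a series in the generators of $\mathfrak{sl}_2$. This operator and its quantum group version belong to the dynamical Weyl group of Etingof and Varchenko \cite{EV02}, and factor on tensor products through fusion operators. Triangular factorizations are therefore to be expected. To our knowledge, however, the explicit results of \cite{FI10,It20} have not been extended beyond three points.

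The $q$-case bears on a problem from gauge theory. Awata et al.\ \cite{AHK3} conjectured that the affine Laumon partition function of type $A^{(1)}_{N-1}$ solves their non-stationary $\widehat{\mathfrak{gl}}_N$ difference equation. They had proved the case $N=2$ in \cite{AHK2}, by means of the Jackson integrals of \cite{It20}. For $N\ge3$ they rewrote the partition function as a Jackson integral and checked the equation in low degree, but left the conjecture open.

In this paper we give the difference system and its Gauss decomposition for any number of points, both for the classical integrals (Theorem \ref{thmA}) and for the Jackson integrals (Theorem \ref{thmB}). We then prove the conjecture (Theorem \ref{thmC}).

Section 2 contains the definitions and the two difference systems. In Section 3 we reduce both systems to a connection problem between two families of polynomials, and solve it. Section 4 applies the results, first to the computation of correlation integrals and then to the conjecture. Two lemmas are proved in the appendices.

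\section{Definitions and main result}
Fix $m,n\ge1$. Matrices are indexed by
$$\I=\{\mu\in\mathbb Z_{\ge0}^m:\ |\mu|=\mu_1+\cdots+\mu_m=n\},$$
in increasing lexicographic order. We write $e_s$ for the unit vectors, $a^\mu=\prod_sa_s^{\mu_s}$ and $\mu_{<s}=\mu_1+\cdots+\mu_{s-1}$. For $\nu,\mu\in\I$ put
$$p_s=\mu_{<s}-\nu_{<s},$$
and write $\nu\preceq\mu$ if all $p_s\ge0$. The lexicographic order refines $\preceq$. A hat, as in $\widehat z_k$, means that the variable $z_k$ is omitted from $z$.

Let $x_0,\dots,x_m$ be distinct real numbers, let ${\rm Re}\,\alpha_s>0$ and $\tau>0$, and let $\Delta$ be a product of $n$ intervals with endpoints among the $x_s$. Put
$$
\Phi(z)=\prod_{i=1}^n\prod_{s=0}^m|x_s-z_i|^{\alpha_s-1}\prod_{j<k}|z_j-z_k|^{2\tau},\qquad
\la\phi\ra=\int_\Delta\phi\,\Phi\,dz,
$$
and $T_{\alpha_0}\la\phi\ra=\la\phi\prod_i(z_i-x_0)\ra$. If $x_0$ is interior to none of the intervals, $T_{\alpha_0}$ is the shift $\alpha_0\mapsto\alpha_0+1$ up to sign.

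For functions of one variable we use the commutative product
$$f_1\circ\cdots\circ f_n=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\prod_if_i(z_{\sigma(i)}).$$
Let $P_s(z)=\prod_{0\le r\le m,\,r\ne s}(x_r-z)$ and $P^\rho=P_0^{\circ\rho_0}\circ\cdots\circ P_m^{\circ\rho_m}$. The only analytic input in the classical case is the following known relation, obtained by Aomoto's method \cite{Ao87,SV91}.

\begin{lem}\label{aom}
If $\rho\in\mathbb Z_{\ge0}^{m+1}$ and $|\rho|=n-1$, then $\sum_{s=0}^m(\alpha_s+\rho_s\tau)\la P^{\rho+e_s}\ra=0$.
\end{lem}
\begin{pf}
Let $\omega_s(z)=1/(x_s-z)$, define $\omega^\rho$ like $P^\rho$, and put $\Psi=\Phi\prod_{i,s}(x_s-z_i)$. As a function of $z_k$, the product $\Psi\,\omega^\rho(\widehat z_k)$ is absolutely continuous and vanishes at each $x_s$. Hence
$$
\sum_k\frac{\partial}{\partial z_k}\big(\Psi\,\omega^\rho(\widehat z_k)\big)
=\Psi\Big(-n\sum_s\alpha_s\omega^{\rho+e_s}+2\tau\sum_{k<l}\frac{\omega^\rho(\widehat z_k)-\omega^\rho(\widehat z_l)}{z_k-z_l}\Big)
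$$
has integral zero. Since $\omega_s(z_l)-\omega_s(z_k)=-(z_k-z_l)\omega_s(z_k)\omega_s(z_l)$, the sum over $k<l$ equals $-\frac n2\sum_s\rho_s\omega^{\rho+e_s}$. Finally $\Psi\omega^{\rho+e_s}=\Phi P^{\rho+e_s}$.
\end{pf}

Write $(x)_k=x(x+\tau)\cdots(x+(k-1)\tau)$ and $g_s=\alpha_0+\cdots+\alpha_{s-1}+2\tau\nu_{<s}$. Define
\begin{equation}\label{h}
h_{\nu\mu}=\prod_{s=1}^m\ \sum_{k=0}^{\nu_s}\binom{p_s}{k}\binom{\mu_s}{\nu_s-k}
\frac{\big(-\alpha_s-(\nu_s-1)\tau\big)_k}{(g_s)_k}
\end{equation}
if $\nu\preceq\mu$, and $h_{\nu\mu}=0$ otherwise. Note that $h_{\nu\nu}=1$.

\begin{thm}\label{thmA}
Let $f_s(z)=\prod_{1\le r\le m,\,r\ne s}(x_r-z)$ and $\varphi_\mu=f_1^{\circ\mu_1}\circ\cdots\circ f_m^{\circ\mu_m}$. The row vector $(\la\varphi_\mu\ra)_{\mu\in\I}$ satisfies
$$T_{\alpha_0}(\la\varphi_\mu\ra)_{\mu\in\I}=(\la\varphi_\mu\ra)_{\mu\in\I}\,LDU,$$
where $L$ is lower unitriangular, $D$ is diagonal and $U$ is upper unitriangular, with entries
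\begin{align*}
L_{\mu\nu}&=h_{\nu\mu}\prod_{s=1}^m\frac{(\alpha_s)_{\mu_s}\,\nu_s!}{(\alpha_s)_{\nu_s}\,\mu_s!}\,(x_s-x_0)^{\mu_s-\nu_s},\\
D_\nu&=\prod_{s=1}^m\frac{(g_s)_{\nu_s}\,(x_s-x_0)^{\nu_s}}{\big(g_s+\alpha_s+(\nu_s-1)\tau\big)_{\nu_s}},
\qquad U_{\nu\mu}=h_{\nu\mu}.
\end{align*}
\end{thm}

The sums in (\ref{h}) are Hahn polynomials, up to normalization. Products of this kind are familiar as coupling coefficients; see \cite{Ro01}. The sums with $s=1$ and $s=m$ each have a single term. So for $m=2$ all entries are products of linear factors, and with $\mu=(i,n-i)$ we recover \cite[Theorem 2.2]{FI10}. Labelling $x_1,\dots,x_m$ in the opposite order gives the decomposition with the upper triangular factor first.

For $m\ge3$ the sums cannot be removed. Take $\nu=(0,2,2)$ and $\mu=(2,2,0)$, and put $G=\alpha_0+\alpha_1+\tau$ and $a=\alpha_2+\tau$. The sum with $s=2$ has the irreducible numerator $G^2-4aG+a^2-\tau(G+a)$. Since the Gauss decomposition is unique, no formula in linear factors exists in this basis.

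We turn to the $q$-analogue. Let $0<|q|<1$ and $t=q^\tau$, and write $(x;t)_k=\prod_{i=0}^{k-1}(1-xt^i)$. The $t$-binomial coefficient is $\qb pkt$. As in \cite{It20}, put
$$
\Phi_q(z)=\prod_{i=1}^nz_i^\alpha\prod_{s=1}^m\frac{(qz_i/a_s;q)_\infty}{(b_sz_i;q)_\infty}
\prod_{j<k}z_j^{2\tau-1}(z_j-z_k)\frac{(qt^{-1}z_k/z_j;q)_\infty}{(tz_k/z_j;q)_\infty},
$$
$$
\la\phi\ra_q=\sum_{k\in\mathbb Z^n}(\phi\,\Phi_q)(\xi_1q^{k_1},\dots,\xi_nq^{k_n}),\qquad
T_\alpha\la\phi\ra_q=\la z_1\cdots z_n\phi\ra_q .
$$
We assume that $\xi_i/\xi_j\notin q^{\mathbb Z}$ for $i\ne j$, that $\Phi_q$ has no pole on the lattice, and that $|\Phi_q|\prod_i(1+|z_i|)^m$ is summable on it. Set
$$\beta_s=a_sb_s,\qquad c=q^\alpha t^{n-1},\qquad \zeta(x,y)=\frac{x-ty}{x-y}.$$
For symmetric polynomials $f,g$ in $k$ and $l$ variables, the shuffle product \cite{FO97} is
$$
f*g=\sum_{I\sqcup J=\{1,\dots,k+l\},\ |I|=k}f(z_I)g(z_J)\prod_{i\in I,\,j\in J}\zeta(z_i,z_j).
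$$
It is associative. Define the polynomials of one variable
$$
w_s=\prod_{r<s}(1-b_rz)\prod_{r>s}(1-z/a_r),\qquad
\su_s=\prod_{r\le s}(1-b_rz)\prod_{r>s}(1-z/a_r),
$$
where $1\le r\le m$. The products $E_\mu=w_1^{*\mu_1}*\cdots*w_m^{*\mu_m}$ are, up to a common factor, the functions of Matsuo and Varchenko \cite{Ma93,Va94}. The next lemma takes the place of Lemma \ref{aom}.

\begin{lem}\label{trace}
If $f$ is a symmetric polynomial in $n-1$ variables, of degree at most $m$ in each, then $\la\su_0*f\ra_q=c\,\la f*\su_m\ra_q$.
\end{lem}
\begin{pf}
From $(x;q)_\infty=(1-x)(qx;q)_\infty$ we get
\begin{equation}\label{shift}
\Big(\Phi_q(z)\,\su_0(z_i)\prod_{k\ne i}\zeta(z_i,z_k)\Big)\Big|_{z_i\mapsto qz_i}
=c\,\Phi_q(z)\,\su_m(z_i)\prod_{k\ne i}\zeta(z_k,z_i).
\end{equation}
Multiply by $f(\widehat z_i)$ and sum over the lattice and over $i$. The factors $\zeta$ are bounded on the lattice, so the sums converge absolutely, and the shift on the left can be dropped.
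\end{pf}

Put $\gamma_s=q^\alpha\beta_1\cdots\beta_{s-1}t^{2\nu_{<s}}$ and define
\begin{equation}\label{H}
H_{\nu\mu}=\prod_{s=1}^m\beta_s^{p_s}\sum_{k=0}^{\nu_s}\qb{p_s}{k}{t}\qb{\mu_s}{\nu_s-k}{t}
t^{(p_s-k)(\nu_s-k)}\frac{(t^{1-\nu_s}/\beta_s;t)_k}{(\gamma_s;t)_k}
\end{equation}
if $\nu\preceq\mu$, and $H_{\nu\mu}=0$ otherwise. With $(\beta;t)_\mu=\prod_s(\beta_s;t)_{\mu_s}$ and $(t;t)_\mu=\prod_s(t;t)_{\mu_s}$, put also
$$
W_\mu=\frac{(\beta;t)_\mu}{(t;t)_\mu},\qquad
D^\circ_\nu=\prod_{s=1}^mt^{\binom{\nu_s}2}\frac{(\gamma_s;t)_{\nu_s}}{(\gamma_s\beta_st^{\nu_s-1};t)_{\nu_s}} .
$$
A bar denotes the substitution $(q^\alpha,\beta_s,t)\mapsto(q^{-\alpha},\beta_s^{-1},t^{-1})$.

\begin{thm}\label{thmB}
Suppose that $(t;t)_n$ and all $(\beta_s;t)_n$ are non-zero, and that $q^\alpha\beta_1\cdots\beta_st^j\ne1$ for $0\le s\le m$, $0\le j\le2n$. Then
$$T_\alpha(\la E_\mu\ra_q)_{\mu\in\I}=(\la E_\mu\ra_q)_{\mu\in\I}\,LDU,$$
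where $L$ is lower unitriangular, $D$ is diagonal and $U$ is upper unitriangular, with entries
$$
L_{\mu\nu}=\frac{W_\mu}{W_\nu}H_{\nu\mu},\qquad D_\nu=a^\nu D^\circ_\nu,\qquad
U_{\nu\mu}=b^{\nu-\mu}\,\overline{H}_{\nu\mu}.
$$
\end{thm}

For $m=2$ this is the first decomposition in \cite[Theorem 1.7]{It20}, with the labels $1$ and $2$ exchanged. Both theorems are proved in Section 3.

\section{Interpolation polynomials}
For commuting variables $u_0,\dots,u_m$ define
$$
F_\mu(u)=\prod_{s=1}^m\prod_{i=0}^{\mu_s-1}\frac{u_s-\beta_st^iu_{s-1}}{1-\beta_st^i},\qquad
G_\mu(u)=\prod_{s=1}^m\prod_{i=0}^{\mu_s-1}\frac{t^iu_s-u_{s-1}}{1-\beta_st^i}.
$$
For $m=2$ the connection problem for such products is Rosengren's approach to $6j$-symbols \cite{Ro07}, used in \cite{AHK2}. For general $m$, products of this type arise in the truncated Hamiltonian of \cite{AHK3}. The following lemma links them to the integrals.

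\begin{lem}[Three-term relations]\label{three}
Let $X_s,Y_s$ $(1\le s\le m)$ and $\su_s$ $(0\le s\le m)$ be elements of an associative algebra with
\begin{equation}\label{rel}
X_sY_s=tY_sX_s,\qquad \su_{s-1}=X_s-Y_s,\qquad \su_s=X_s-\beta_sY_s .
\end{equation}
Then for $k\ge0$
\begin{equation}\label{3t}
\begin{aligned}
(1-\beta_st^k)X_s^{k+1}&=X_s^k\su_s-\beta_st^k\su_{s-1}X_s^k,\\
(1-\beta_st^k)Y_s^{k+1}&=t^kY_s^k\su_s-\su_{s-1}Y_s^k .
\end{aligned}
\end{equation}
Consequently the linear map $\O:u_0^{k_0}\cdots u_m^{k_m}\mapsto\su_0^{k_0}\cdots\su_m^{k_m}$ satisfies
$$\O(F_\mu)=X_1^{\mu_1}\cdots X_m^{\mu_m},\qquad\O(G_\mu)=Y_1^{\mu_1}\cdots Y_m^{\mu_m}.$$
\end{lem}
\begin{pf}
For (\ref{3t}), expand the right-hand sides using $X_s^kY_s=t^kY_sX_s^k$ and $X_sY_s^k=t^kY_s^kX_s$. If $g$ depends only on $u_{s-1}$ and $u_s$, then $\O(u_{s-1}g)=\su_{s-1}\O(g)$ and $\O(u_sg)=\O(g)\su_s$. Induction on $k$ now shows that the $s$-th factors of $F_\mu$ and $G_\mu$ are sent to $X_s^{\mu_s}$ and $Y_s^{\mu_s}$. Finally, if $g_s=g_s(u_{s-1},u_s)$, then $\O(g_1\cdots g_m)=\O(g_1)\cdots\O(g_m)$, because every monomial on the right is already ordered.
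\end{pf}

We shall also need the barred polynomials, in variables $v_0,\dots,v_m$. With denominators cleared they are
\begin{align*}
F'_\mu(v)&:=(\beta;t)_\mu\overline F_\mu(v)=\prod_s\prod_{i=0}^{\mu_s-1}(v_{s-1}-\beta_st^iv_s),\\
G'_\mu(v)&:=\beta^{-\mu}(\beta;t)_\mu\overline G_\mu(v)=\prod_s\prod_{i=0}^{\mu_s-1}(t^iv_{s-1}-v_s).
\end{align*}

\begin{lem}\label{kernel}
Modulo the polynomial $u_0v_0-u_mv_m$ we have
$$\sum_{\mu\in\I}\frac{F_\mu(u)G'_\mu(v)}{(t;t)_\mu}\equiv\sum_{\mu\in\I}\frac{G_\mu(u)F'_\mu(v)}{(t;t)_\mu}.$$
\end{lem}
\begin{pf}
Heine's transformation \cite[(III.3)]{GR} states that
$${}_2\phi_1(A,B;C;t,z)=\frac{(ABz/C;t)_\infty}{(z;t)_\infty}\,{}_2\phi_1(C/A,C/B;C;t,ABz/C).$$
Take $A=\beta_su_{s-1}/u_s$, $B=v_{s-1}/v_s$, $C=\beta_s$ and $z=-u_sv_s$, so that $ABz/C=-u_{s-1}v_{s-1}$. Multiply over $s$. The prefactors telescope, and we obtain the identity of formal series
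$$
\sum_{\mu\in\mathbb Z_{\ge0}^m}\frac{F_\mu(u)G'_\mu(v)}{(t;t)_\mu}
=\frac{(-u_0v_0;t)_\infty}{(-u_mv_m;t)_\infty}\sum_{\mu\in\mathbb Z_{\ge0}^m}\frac{G_\mu(u)F'_\mu(v)}{(t;t)_\mu}.
$$
The prefactor is congruent to $1$. Take the terms of degree $n$ in $u$.
\end{pf}

In the next two statements we work over the field $\mathbb Q(q^\alpha,\beta_1,\dots,\beta_m,t)$ of rational functions. Let $\mathcal V$ be the space of homogeneous polynomials of degree $n$ in $u_0,\dots,u_m$, modulo multiples of $u_0-cu_m$. Its dimension is $|\I|$.

\begin{lem}\label{tri}
There are linear forms $\pi_\nu$ $(\nu\in\I)$ on $\mathcal V$ such that
$$
\pi_\nu(F_\mu)=0\ \text{ unless }\mu\preceq\nu,\qquad \pi_\nu(F_\nu)=1/D^\circ_\nu,\qquad
\pi_\nu(G_\mu)=\beta^{\nu-\mu}\overline H_{\nu\mu}.
$$
\end{lem}
\begin{pf}See Appendix A.\end{pf}

\begin{cor}\label{conn}
In $\mathcal V$ we have $G_\mu=\sum_{\rho\in\I}F_\rho C_{\rho\mu}$, where $C=L^\circ D^\circ U^\circ$ and
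$$L^\circ_{\mu\nu}=\frac{W_\mu}{W_\nu}H_{\nu\mu},\qquad U^\circ_{\nu\mu}=\beta^{\nu-\mu}\overline H_{\nu\mu}.$$
\end{cor}
\begin{pf}
The matrix $M=(\pi_\nu(F_\mu))$ is lower triangular with diagonal $(D^\circ)^{-1}$. So the $F_\mu$ form a basis of $\mathcal V$, the matrix $C$ is well defined, and $MC=U^\circ$. Hence $C=L^\circ D^\circ U^\circ$ for some lower unitriangular $L^\circ$, which we now identify.

Since $\bar c=1/c$, the $\overline F_\rho(v)$ are linearly independent on $v_m=cv_0$, and there $\overline G_\mu=\sum_\rho\overline F_\rho\overline C_{\rho\mu}$. Put $N_\mu=\beta^{-\mu}W_\mu$. For $u_0=cu_m$ and $v_m=cv_0$, Lemma \ref{kernel} reads
$$\sum_\mu N_\mu F_\mu(u)\overline G_\mu(v)=\sum_\mu W_\mu G_\mu(u)\overline F_\mu(v).$$
The coefficient of $F_\rho(u)\overline F_\mu(v)$ gives $N_\rho\overline C_{\mu\rho}=C_{\rho\mu}W_\mu$. Regarding $N$ and $W$ as diagonal matrices, we therefore have
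$$C=\big(N\,\overline{U^\circ}^{\,T}N^{-1}\big)\big(N\,\overline{D^\circ}\,\overline{L^\circ}^{\,T}W^{-1}\big).$$
The first factor is lower unitriangular and the second is upper triangular. By uniqueness of the Gauss decomposition, $L^\circ_{\mu\nu}=N_\mu N_\nu^{-1}\beta^{\mu-\nu}H_{\nu\mu}$, as claimed.
\end{pf}

The identity of Corollary \ref{conn} remains true for all values of the parameters at which its denominators are non-zero.

\medskip
\begin{pf}[Proof of Theorem \ref{thmB}]
In the shuffle algebra take $X_s=w_s$ and $Y_s=zw_s/a_s$. The relations (\ref{rel}) hold; the first follows from
$$z_2\zeta(z_1,z_2)+z_1\zeta(z_2,z_1)=t(z_1+z_2),\qquad z_1\zeta(z_1,z_2)+z_2\zeta(z_2,z_1)=z_1+z_2.$$
For $g$ homogeneous of degree $n$ put $\Pi(g)=\la\O(g)\ra_q$. Since
$$\O\big((u_0-cu_m)g'\big)=\su_0*\O(g')-c\,\O(g')*\su_m,$$
Lemma \ref{trace} shows that $\Pi$ vanishes on multiples of $u_0-cu_m$. By Lemma \ref{three},
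\begin{equation}\label{Pi}
\Pi(F_\mu)=\la E_\mu\ra_q,\qquad\Pi(G_\mu)=a^{-\mu}T_\alpha\la E_\mu\ra_q .
\end{equation}
Apply $\Pi$ to Corollary \ref{conn}. The coefficient matrix is $L^\circ D^\circ U^\circ\,{\rm diag}(a^\mu)$, which equals the stated $LDU$.
\end{pf}

Applying $\Pi$ to Lemma \ref{kernel} instead, with $v_m=cv_0$, gives a form of the system that has no denominators depending on $c$.

\begin{cor}\label{gen}
If $v_m=cv_0$, then
$$
\sum_{\mu\in\I}\frac{\la E_\mu\ra_q}{(t;t)_\mu}\,G'_\mu(v)
=\sum_{\mu\in\I}\frac{a^{-\mu}T_\alpha\la E_\mu\ra_q}{(t;t)_\mu}\,F'_\mu(v).
$$
\end{cor}

\begin{pf}[Proof of Theorem \ref{thmA}]
In Corollary \ref{conn} put
$$t=e^{\epsilon\tau},\quad q^\alpha=e^{\epsilon\alpha_0},\quad\beta_s=e^{\epsilon\alpha_s},\quad u_s=e^{\epsilon(y_{s+1}+\cdots+y_m)},$$
and let $\epsilon\to0$. Each factor in a denominator is asymptotic to a non-zero multiple of $\epsilon$. Both $H$ and $\overline H$ tend to $h$. The matrix $C$ tends to a matrix $C^0$ with ${\rm diag}((x-x_0)^\mu)\,C^0=LDU$, where $L,D,U$ are as in Theorem \ref{thmA}. The polynomials $F_\mu$ and $G_\mu$ tend to
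$$
F^0_\mu=\prod_s\frac{(y_s+\alpha_s)_{\mu_s}}{(\alpha_s)_{\mu_s}},\qquad
G^0_\mu=\prod_s\prod_{i=0}^{\mu_s-1}\frac{y_s-i\tau}{\alpha_s+i\tau}.
$$
The condition $u_0=cu_m$ becomes $\ell(y)=0$, where $\ell=\sum_sy_s-\alpha_0-(n-1)\tau$. Thus $G^0_\mu-\sum_\rho F^0_\rho C^0_{\rho\mu}$ is $\ell$ times a polynomial of degree less than $n$.

The $G^0_\mu$ with $|\mu|\le n$ form a basis of the polynomials of degree at most $n$. Define a linear form on this space by
$$\Pi^0(G^0_\mu)=(-1)^{|\mu|}\la P^{(n-|\mu|,\mu)}\ra .$$
For $|\mu|<n$ we have
$$\ell\,G^0_\mu=\sum_{s=1}^m(\alpha_s+\mu_s\tau)G^0_{\mu+e_s}-\big(\alpha_0+(n-1-|\mu|)\tau\big)G^0_\mu,$$
so $\Pi^0(\ell G^0_\mu)=0$ by Lemma \ref{aom}. Hence $\Pi^0(G^0_\mu)=\sum_\rho\Pi^0(F^0_\rho)C^0_{\rho\mu}$ for $\mu\in\I$.

It remains to identify these values. Since $(z-x_0)f_s=-P_s$, we have $\Pi^0(G^0_\mu)=T_{\alpha_0}\la\varphi_\mu\ra$. By the Chu--Vandermonde sum, $F^0_\mu=\sum_\rho G^0_\rho\prod_s\binom{\mu_s}{\rho_s}$. Since $(x_s-x_0)f_s=P_0-P_s$, the binomial theorem for the product $\circ$ gives $\Pi^0(F^0_\mu)=(x-x_0)^\mu\la\varphi_\mu\ra$.
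\end{pf}

\section{Implementing the recurrences}
\subsection{Products of characteristic polynomials}
Let $\mathcal S_d$ be the space of symmetric polynomials in $n$ variables of degree at most $d$ in each. The $f_s$ are a Lagrange basis, so the $\varphi_\mu$ are a basis of $\mathcal S_{m-1}$. This holds whichever marked point is called $x_0$, and the changes of basis do not involve the exponents. Theorem \ref{thmA} therefore gives the shift of every exponent.

It also allows marked points to be added. The $P^\rho$ with $|\rho|=n$ are a basis of $\mathcal S_m$. Those with $\rho_0=0$ have averages $(-1)^nT_{\alpha_0}\la\varphi_\mu\ra$, and Lemma \ref{aom} gives the rest by induction on $\rho_0$. The averages on $\mathcal S_m$ are the initial data for the system with one more point, of exponent $1$. So, starting from the Selberg integral, the average against (\ref{sel}) of any product $\prod_s\prod_i(x_s-z_i)^{k_s}$ with $k_s\in\mathbb Z_{\ge0}$ is obtained by finitely many explicit matrix multiplications. One takes the new points outside $[0,1]$, which suffices because the average is a polynomial in them.

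\subsection{The non-stationary difference equation}
We recall the conjecture of \cite{AHK3}. The symbols $N,q,b_s,\overline d_s$ of that paper are our $m,t,\eta_s,d'_s$. Let $m\ge2$, read indices modulo $m$, and let $x_1,\dots,x_m$ now be formal variables. Put $[u]=u^{-1/2}-u^{1/2}$ and $[u]_l=[u][tu]\cdots[t^{l-1}u]$. For partitions $\lambda,\tilde\lambda$ the Nekrasov factor is
$$
\mathsf N^{(k)}_{\lambda,\tilde\lambda}(u)=
\prod_{\substack{j\ge i\ge1\\ j-i\equiv k}}[ut^{\lambda_{j+1}-\tilde\lambda_i}\kappa^{j-i}]_{\lambda_j-\lambda_{j+1}}
\prod_{\substack{i\ge j\ge1\\ j-i-1\equiv k}}[ut^{\lambda_j-\tilde\lambda_i}\kappa^{j-i-1}]_{\tilde\lambda_i-\tilde\lambda_{i+1}} .
$$
In an $m$-tuple of partitions $\vec\lambda$, a box in row $r$ of $\lambda^{(i)}$ has colour $i+r-1$. The affine Laumon partition function is $\sum_{\theta\in\mathbb Z_{\ge0}^m}\Z_\theta x^\theta$, where
\begin{equation}\label{Z}
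\Z_\theta=\prod_s\Big(\frac{\eta_{s+1}d_sd'_s}{t\kappa\eta_s}\Big)^{\theta_s/2}
\sum_{\vec\lambda}\prod_{i,j=1}^m
\frac{\mathsf N^{(j-i)}_{\emptyset,\lambda^{(j)}}\big(\frac{t\kappa\eta_{i-1}}{d_{i-1}\eta_j}\big)\,
\mathsf N^{(j-i)}_{\lambda^{(i)},\emptyset}\big(\frac{d'_j\eta_i}{\eta_j}\big)}
{\mathsf N^{(j-i)}_{\lambda^{(i)},\lambda^{(j)}}(\eta_i/\eta_j)}
\end{equation}
and the sum is over the $\vec\lambda$ with $\theta_s$ boxes of colour $s$ for each $s$. Put $Q(\theta)=\frac12\sum_s(\theta_s-\theta_{s-1})^2$.

\begin{thm}\label{thmC}
Conjecture 1.6 of {\rm\cite{AHK3}} is true. That is,
\begin{equation}\label{NS}
\begin{aligned}
&\sum_\theta\Z_\theta x^\theta\,t^{-Q(\theta)/2}\prod_s\frac{(d_sx_s;t)_\infty}{(t^{\theta_{s-1}-\theta_s}x_s;t)_\infty}\\
&\qquad=\sum_\theta\Z_\theta x^\theta\,t^{Q(\theta)/2}\prod_s\Big(\frac{\kappa\eta_s}{\eta_{s+1}}\Big)^{\theta_s}
\frac{(t^{\theta_s-\theta_{s-1}}d_sd'_sx_s;t)_\infty}{(d'_sx_s;t)_\infty}.
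\end{aligned}
\end{equation}
\end{thm}

Equation (\ref{NS}) is the normal ordered form \cite[\S1.1.3]{AHK3} of the non-stationary equation, multiplied by $\prod_s(d_sx_s;t)_\infty$.

We begin with the reduction used in \cite{AHK2}. Each coefficient in (\ref{NS}) is a polynomial in the $d_s$, and is rational in the square roots of the other parameters. It therefore suffices to treat $d_s=t^{-n_s}$ with all $n_s\ge1$. We may also take $t,\kappa,\eta_s,d'_s$ positive and multiplicatively independent, with $t<1<\kappa$. Put $n=\sum_sn_s$ and, for $1\le s\le m$,
\begin{equation}\label{dict}
q=\kappa^{-m},\qquad a_s=\frac{\kappa^st^{1-n_s}}{\eta_s},\qquad b_s=\frac{\eta_s}{\kappa^sd'_s},
\end{equation}
$$\xi=(a_1,a_1t,\dots,a_1t^{n_1-1},\ \dots,\ a_m,a_mt,\dots,a_mt^{n_m-1}).$$
For this $\xi$ only $k\in\mathbb Z^n_{\ge0}$ contribute to $\la\phi\ra_q$ (see Appendix B). So $\la\phi\ra_q/\Phi_q(\xi)$ is a power series in $c$ whose coefficients are finite sums. Lemma \ref{trace} holds coefficient by coefficient. Hence so does Corollary \ref{gen}, and we may treat $c$ as a formal variable.

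Define $\mu(\theta)$, $\varrho_s$, $\chi_s$ and $S_\theta$ by
$$
\mu(\theta)_s=n_s+\theta_{s-1}-\theta_s,\qquad
\varrho_s=\frac{\eta_{s+1}}{\kappa\eta_s}t^{n_{s+1}-n_s},\qquad\chi_s=\frac{d'_sx_s}{t},
$$
$$\Z_\theta x^\theta=t^{Q(\theta)/2}\varrho^\theta\chi^\theta S_\theta .$$
That the truncated partition function is a Jackson integral is due to \cite[Section 4]{AHK3}. We need the following normalized statement, so we include a proof.

\begin{lem}\label{laumon}
We have $S_\theta=0$ unless $\mu(\theta)\in\I$. There is a constant $K\ne0$ such that for all $\mu\in\I$
$$
\frac{\la E_\mu\ra_q}{(t;t)_\mu}=K\sum_{\mu(\theta)=\mu}S_\theta c^{\theta_m},\qquad
\frac{T_\alpha\la E_\mu\ra_q}{(t;t)_\mu}=K\xi_1\cdots\xi_n\sum_{\mu(\theta)=\mu}S_\theta(qc)^{\theta_m}.
$$
\end{lem}
\begin{pf}See Appendix B.\end{pf}

\begin{pf}[Proof of Theorem \ref{thmC}]
Write $\mu=\mu(\theta)$, and note that $\beta_s=t^{1-n_s}/d'_s$. The ratios of infinite products on the left and right of (\ref{NS}) reduce to
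$$\prod_{i=0}^{\mu_s-1}(1-\beta_st^i\chi_s)\qquad\text{and}\qquad\prod_{i=0}^{\mu_s-1}(1-t^{-i}\chi_s).$$
Put $v_0=1$, $v_s=\chi_1\cdots\chi_s$ and $c=v_m$, and multiply (\ref{NS}) by $\prod_sv_{s-1}^{n_s}$. Since $\chi^\theta\prod_sv_{s-1}^{n_s}=c^{\theta_m}\prod_sv_{s-1}^{\mu_s}$, the equation becomes
\begin{equation}\label{NS2}
\sum_\theta S_\theta c^{\theta_m}\varrho^\theta F'_\mu(v)=\sum_\theta S_\theta c^{\theta_m}t^{e(\theta)}G'_\mu(v),
\end{equation}
where $e(\theta)=Q(\theta)+\sum_s(n_{s+1}-n_s)\theta_s-\sum_s\binom{\mu_s}2$. In terms of $\delta_s=\theta_s-\theta_{s-1}=n_s-\mu_s$,
$$e(\theta)=\sum_s\Big(\tfrac12\delta_s^2-n_s\delta_s-\tfrac12(n_s-\delta_s)^2+\tfrac12\mu_s\Big)=-\sum_s\binom{n_s}2=:e .$$
Next, $\varrho_s=a_s/a_{s+1}$ for $s<m$, and $\varrho_m=qa_m/a_1$. Therefore
$$\varrho^\theta=q^{\theta_m}\prod_sa_s^{n_s-\mu_s}=t^e\,\xi_1\cdots\xi_n\,q^{\theta_m}a^{-\mu}.$$
By Lemma \ref{laumon}, equation (\ref{NS2}) is $t^e/K$ times the identity of Corollary \ref{gen}.
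\end{pf}

\appendix
\section{Appendix A -- Proof of Lemma \ref{tri}}
We construct a second solution of (\ref{rel}). Let $\mathcal B$ be the algebra with generators $\sx_1,\sy_1,\dots,\sx_m,\sy_m$ and relations $gg'=tg'g$ whenever $g$ precedes $g'$ in this list. The ordered monomials form a basis. Put
$$
\sL_s=\sx_s-\sy_s,\qquad\sR_s=\sx_s-\beta_s\sy_s,\qquad
\Lambda_s=\sum_{r=s}^m\frac{\sL_r}{\beta_s\cdots\beta_{r-1}},\qquad\sM_s=\frac{\Lambda_{s+1}}{\beta_s},
$$
so that $\Lambda_{m+1}=0$ and $\Lambda_s=\sL_s+\sM_s$. Define
$$
X_s=\sx_s+\sum_{r<s}\sR_r,\qquad Y_s=\sy_s-\sM_s,\qquad\su_s=\sum_{r\le s}\sR_r+\Lambda_{s+1}.
$$
Every generator in $X_s$ precedes every generator in $Y_s$, so $X_sY_s=tY_sX_s$. The other two relations in (\ref{rel}) are immediate.

\medskip\noindent
\underline{The linear forms.} Fix $\nu\in\I$. On polynomials in $\sx_s,\sy_s$ define a linear form $\pi^{(s)}$, zero outside degree $\nu_s$, by
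\begin{equation}\label{loc}
\pi^{(s)}(\sy_s^{\nu_s-i}\sx_s^i)=t^{\binom{\nu_s-i}2-\binom{\nu_s}2}\frac{(\gamma_s\beta_st^{\nu_s-1};t)_i}{(\gamma_s;t)_i}.
\end{equation}
It satisfies
\begin{equation}\label{loctr}
\pi^{(s)}(\sL_sf)=\gamma_st^{\nu_s-1}\pi^{(s)}(f\sR_s).
\end{equation}
Indeed, for $f=\sy_s^j\sx_s^i$ with $i+j=\nu_s-1$, this says
$$t^j(1-\gamma_st^i)\,\pi^{(s)}(\sy_s^j\sx_s^{i+1})=(1-\gamma_s\beta_st^{\nu_s-1+i})\,\pi^{(s)}(\sy_s^{j+1}\sx_s^i),$$
which follows from (\ref{loc}).

Define $\pi$ on $\mathcal B$ by $\pi(f_1\cdots f_m)=\prod_s\pi^{(s)}(f_s)$, where $f_s$ is a polynomial in $\sx_s,\sy_s$. We claim that $\pi(\su_0f)=c\,\pi(f\su_m)$. It is enough to take a monomial $f=f_1\cdots f_m$. Both sides vanish unless its multidegree is $\nu-e_s$ for some $s$. In that case, up to the common factor $\prod_{r\ne s}\pi^{(r)}(f_r)$, they are
$$
(\beta_1\cdots\beta_{s-1})^{-1}t^{-\nu_{<s}}\,\pi^{(s)}(\sL_sf_s)
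\qquad\text{and}\qquad
c\,t^{-(n-\nu_{<s}-\nu_s)}\,\pi^{(s)}(f_s\sR_s).
$$
These agree by (\ref{loctr}). Hence $\pi_\nu=\pi\circ\O$ is well defined on $\mathcal V$.

\medskip\noindent
\underline{Values on $F_\mu$.} By Lemma \ref{three}, $\pi_\nu(F_\mu)=\pi(X_1^{\mu_1}\cdots X_m^{\mu_m})$. The element $X_s$ involves only indices $r\le s$, so every term of this product has multidegree $\succeq\mu$. The only term of multidegree $\mu$ is $\sx_1^{\mu_1}\cdots\sx_m^{\mu_m}$. With (\ref{loc}), this proves the first two assertions.

\medskip\noindent
\underline{Values on $G_\mu$.} The $t$-binomial theorem gives
$$
\Lambda_s^pY_s^{\mu_s}=\sum_{k,j}(-1)^{\mu_s-j}\qb pk{1/t}\qb{\mu_s}j{1/t}t^{-(p-k)j}\,\sL_s^k\sy_s^j\,\sM_s^{p+\mu_s-k-j}.
$$
The elements $\sM_s,Y_{s+1},\dots,Y_m$ do not involve $\sx_s,\sy_s$. We may therefore apply this formula for $s=1,\dots,m$ in turn, with $p=p_s$, keeping only the terms with $k+j=\nu_s$. The factor passed to the next step is $\sM_s^{p_{s+1}}=\beta_s^{-p_{s+1}}\Lambda_{s+1}^{p_{s+1}}$, where $p_{m+1}=0$. No term survives if some $p_s<0$. Otherwise, since $\prod_s(-1)^{\mu_s-\nu_s}=1$,
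\begin{equation}\label{piG}
\pi_\nu(G_\mu)=\prod_s\beta_s^{-p_{s+1}}\sum_k(-1)^k\qb{p_s}k{1/t}\qb{\mu_s}{\nu_s-k}{1/t}t^{-(p_s-k)(\nu_s-k)}\,m_{s,k},
\end{equation}
where $m_{s,k}=\pi^{(s)}(\sL_s^k\sy_s^{\nu_s-k})$.

As in (\ref{3t}), we have $(1-\beta_st^j)\sy_s^{j+1}=t^j\sy_s^j\sR_s-\sL_s\sy_s^j$. Take $j=\nu_s-k$, multiply on the left by $\sL_s^{k-1}$, and use (\ref{loctr}). This gives
$$(1-\beta_st^{\nu_s-k})\,m_{s,k-1}=(\gamma_s^{-1}t^{1-k}-1)\,m_{s,k}.$$
Since $m_{s,0}=1$, it follows that
$$
(-1)^km_{s,k}=(-\gamma_s)^kt^{\binom k2}\frac{(\beta_st^{\nu_s-k};t)_k}{(\gamma_s;t)_k}
=\frac{(\beta_st^{\nu_s-1};t^{-1})_k}{(\gamma_s^{-1};t^{-1})_k}.
$$
As $p_{s+1}=p_s+\mu_s-\nu_s$, the right-hand side of (\ref{piG}) is $\beta^{\nu-\mu}\overline H_{\nu\mu}$. \hfill$\Box$

\section{Appendix B -- Proof of Lemma \ref{laumon}}
We match the terms of the two sums, and then compare how they change when a box is added.

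\medskip\noindent
\underline{Terms of the Jackson integral.} Label the coordinates of $z$ by $p=(i,j)$ with $1\le i\le m$ and $1\le j\le n_i$, so that $z_p=a_it^{n_i-j}q^{k_p}$. For an assignment of colours $\sigma_p\in\{1,\dots,m\}$ put
$$J(\sigma,z)=\Phi_q(z)\prod_pw_{\sigma_p}(z_p)\prod_{\sigma_p<\sigma_{p'}}\zeta(z_p,z_{p'}).$$
The sum of $\prod_{i<j}\zeta(z_i,z_j)$ over all permutations of $l$ variables is $(t;t)_l/(1-t)^l$ \cite[III, (1.4)]{Mac}. Hence $(1-t)^n\la E_\mu\ra_q/(t;t)_\mu$ is the sum of the $J(\sigma,z)$ in which each colour $s$ is used $\mu_s$ times.

By multiplicative independence, $\Phi_q$ has no pole on the lattice. It is non-zero exactly when $k_{(i,1)}\ge\cdots\ge k_{(i,n_i)}\ge0$ for all $i$. In that case $J$ vanishes exactly when, for some $i$ and $j$,
\begin{itemize}
\item $k_{(i,n_i)}=0$ and $\sigma_{(i,n_i)}<i$, which is a zero of a factor $w$; or
\item $k_{(i,j)}=k_{(i,j+1)}$ and $\sigma_{(i,j)}<\sigma_{(i,j+1)}$, which is a zero of a factor $\zeta$.
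\end{itemize}
Put $l_p=\sigma_p+mk_p-i$. Then $J\ne0$ if and only if $l_{(i,1)}\ge\cdots\ge l_{(i,n_i)}\ge0$ for all $i$. Reading the $l_{(i,j)}$ as the column lengths of $\lambda^{(i)}$, we identify the non-zero terms $J=J_{\vec\lambda}$ with the $\vec\lambda$ such that $\lambda_1^{(i)}\le n_i$ for all $i$.

Adding a box to column $p$ adds a box of colour $s=\sigma_p$ and changes $\sigma_p$ to $s+1$. It changes $z_p$ to $z_p^+$, where $z_p^+=z_p$ if $s<m$ and $z_p^+=qz_p$ if $s=m$. So if $\vec\lambda$ has colour content $\theta$, then colour $s$ is used $\mu(\theta)_s$ times, and $\sum_pk_p=\theta_m$. From the definition of $J$ when $s<m$, and from (\ref{shift}) when $s=m$, adding the box multiplies $J$ by $R$ or $cR$ respectively, where
\begin{equation}\label{R}
R=\frac{1-b_sz_p}{1-z_p^+/a_{s+1}}\cdot
\frac{\prod_{p'\ne p,\ \sigma_{p'}=s}\zeta(z_{p'},z_p)}{\prod_{\sigma_{p'}\equiv s+1}\zeta(z_p^+,z_{p'})}.
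\end{equation}

\medskip\noindent
\underline{Terms of the partition function.} Let $B_\lambda=\sum_{(r,j)\in\lambda}\kappa^{r-1}t^{j-1}$, and let a star invert all monomials. Ignoring the congruence conditions, the arguments of the brackets in $\mathsf N_{\lambda,\tilde\lambda}(1)$ sum to
\begin{equation}\label{char}
B_\lambda+(t\kappa)^{-1}B_{\tilde\lambda}^*-(1-t^{-1})(1-\kappa^{-1})B_\lambda B_{\tilde\lambda}^* .
\end{equation}
This is a standard formula \cite{NY05}. To check it, take $r$ at least the number of rows of both partitions, and put
\begin{align*}
\mathcal P&=\sum_{j\le r}\kappa^{j-1}t^{\lambda_j}=\frac{1-\kappa^r}{1-\kappa}-(1-t)B_\lambda,\\
\mathcal Q&=\sum_{i\le r}\kappa^{1-i}t^{-\tilde\lambda_i}=\frac{1-\kappa^{-r}}{1-\kappa^{-1}}-(1-t^{-1})B^*_{\tilde\lambda}.
\end{align*}
Summing the geometric progressions shows that $1-t$ times the sum of the arguments is $(\kappa^{-1}-1)\mathcal{PQ}+\kappa^{r-1}\mathcal Q-\kappa^{-r}\mathcal P$. This expands to $1-t$ times (\ref{char}).

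Give $\kappa$ degree $1$, $\eta_s$ degree $s$, and $t,d_s,d'_s$ degree $0$. Let $\{\cdot\}_0$ select the monomials of degree divisible by $m$. Extend the bracket multiplicatively, by $[\sum_w\varepsilon_ww]=\prod_w[w]^{\varepsilon_w}$. Put
$$V=\sum_i\eta_iB_{\lambda^{(i)}},\qquad\mathcal A=\sum_s\eta_s,\qquad\mathcal A'=\sum_s\eta_st^{n_s},\qquad\mathcal C=\sum_sd'_s/\eta_s .$$
By (\ref{char}), the product over $i,j$ in (\ref{Z}) is $[\mathcal E]$, where
$$
\mathcal E=\big\{\mathcal A'V^*+\mathcal CV-(t\kappa)^{-1}\mathcal AV^*-\mathcal A^*V+(1-t^{-1})(1-\kappa^{-1})VV^*\big\}_0 .
$$
The denominator in (\ref{Z}) never contains $[1]$. The numerator contains it exactly when $\lambda_1^{(i)}>n_i$ for some $i$, through the term $\mathcal A'V^*$. So the same $\vec\lambda$ contribute as before, and in particular $S_\theta=0$ unless $\mu(\theta)\in\I$.

For such $\vec\lambda$ put $y_p=\eta_it^{j-1}\kappa^{l_p}=\kappa^{\sigma_p}/z_p$. This has degree $\sigma_p$ modulo $m$, and
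$$(1-t)(1-\kappa)V=\mathcal A-\mathcal A'-(1-t)\sum_py_p .$$
Adding a box to column $p$ replaces $V$ by $V+y$, where $y=y_p$. By the last identity and its starred version, $\mathcal E$ increases by
$$
\Big\{\frac{\mathcal A'}y-y\mathcal A'^*+y\,\mathcal C-\frac{\mathcal A'}{t\kappa y}
+(1-t^{-1})\sum_{p'\ne p}\Big(\frac{y_{p'}}{\kappa y}-\frac y{y_{p'}}\Big)\Big\}_0 .
$$
None of these monomials equals $1$. Indeed, the only candidates are $y/(ty_{p'})$ and $y_{p'}/(t\kappa y)$ for neighbouring columns, and they are excluded because the diagrams before and after are partitions. The first two terms contribute the factor $-1$. With $s=\sigma_p$ and (\ref{dict}), we find that $[\mathcal E]$ is multiplied by
$$
-\frac{[1/(b_sz_p)]}{[z_p^+/a_{s+1}]}
\prod_{p'\ne p,\ \sigma_{p'}=s}\frac{[z_{p'}/(tz_p)]}{[z_{p'}/z_p]}
\prod_{\sigma_{p'}\equiv s+1}\frac{[z_p^+/z_{p'}]}{[z_p^+/(tz_{p'})]} .
$$
The factors in the two products are $t^{-1/2}\zeta(z_{p'},z_p)$ and $t^{1/2}/\zeta(z_p^+,z_{p'})$. So, with $\mu=\mu(\theta)$ taken before the box is added, the multiplier equals
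$$\Big(\frac{d'_s\eta_{s+1}t^{n_{s+1}-1}}{\kappa\eta_s}\Big)^{1/2}t^{(\mu_{s+1}-\mu_s+1)/2}\,R .$$
Now include the prefactor in (\ref{Z}) and the variable $x_s$, and use
$$Q(\theta+e_s)-Q(\theta)=n_s-n_{s+1}+\mu_{s+1}-\mu_s+1 .$$
The term of $\Z_\theta x^\theta$ is then multiplied by $t^{(Q(\theta+e_s)-Q(\theta))/2}\varrho_s\chi_sR$.

By induction on the number of boxes, the contribution of $\vec\lambda$ to $S_\theta$ is $c^{-\theta_m}J_{\vec\lambda}/J_\emptyset$. This proves the first formula of the lemma, with $K=J_\emptyset/(1-t)^n$. The second follows because $z_1\cdots z_n=\xi_1\cdots\xi_n\,q^{\theta_m}$. \hfill$\Box$

\end{document}
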